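\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[On Ding's Romanoff type theorem for real bases]
{On Ding's Romanoff type theorem for real bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Romanoff theorem, primes, real powers, residue classes}
\subjclass[2020]{11P32, 11B13, 11K60}

\begin{document}

\begin{abstract}
Kalm\'ar asked whether the sums $p+\lfloor y^k\rfloor$, with $p$ prime and $k\ge1$, form a set of positive lower density for each real $y>1$. Ding showed that for almost every $y$ this lower density is at least
$$
\frac{1}{\log y+9C_0/\pi^2},
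$$
where $C_0$ is the best constant in the sieve bound for prime pairs. We give a short proof of this theorem, with the same constant. It uses no exponential sums and no results on uniform distribution. The metric input is a single estimate, valid for all moduli and obtained by one integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Romanoff \cite{Romanoff}, a positive proportion of the natural numbers are the sum of a prime and a power of a given integer $a\ge2$. The original argument was shortened by Erd\H{o}s and Tur\'an \cite{ErdosTuran}. For $a=2$, explicit proportions can be found in Chen and Sun \cite{ChenSun} and Pintz \cite{Pintz}, while Erd\H{o}s \cite{Erdos1950} showed that these sums miss an entire progression of odd numbers.

Kalm\'ar proposed allowing the base to be real. Write $\mathcal{P}$ for the primes and let
$$
\mathcal{S}_y=\{p+\lfloor y^k\rfloor\mid p\in\mathcal{P},\ k\ge1\},
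\qquad
\delta_y=\liminf_{x\to\infty}\frac{|\mathcal{S}_y\cap[1,x]|}{x}.
$$
His question, reported by Erd\H{o}s \cite[p.~230]{Erdos1961} and listed as Problem 244 in \cite{Bloom}, is whether $\delta_y>0$ whenever $y>1$. Certain algebraic bases are covered by the work of Dubickas \cite{Dubickas} and of Ballot and Luca \cite{BallotLuca} on linear recurrences. Ding \cite[Theorem~1.1]{Ding} settled the question outside a set of measure zero, in the following quantitative form.

\begin{theorem}[Ding]\label{thm-main}
Almost every real number $y>1$ satisfies
\begin{equation}\label{eq-main}
\delta_y\ge\frac{1}{\log y+9C_0/\pi^2},
\end{equation}
where $C_0$ is the finite absolute constant given by \eqref{eq-C0}. In particular, $\delta_y>0$ for almost every $y>1$.
\end{theorem}

Counting the pairs $(p,k)$ gives $\delta_y\le1/\log y$, so \eqref{eq-main} is asymptotically sharp for large $y$. The purpose of this note is to give a simpler proof of Theorem~\ref{thm-main}. The other results of \cite{Ding} are not considered here.

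Romanoff's method reduces the theorem to counting the pairs $k,\ell\le K$ with
\begin{equation}\label{eq-collision}
\lfloor y^k\rfloor\equiv\lfloor y^\ell\rfloor\pmod d,
\end{equation}
summed over squarefree $d$ with weight $1/d$. Ding's proof, the only earlier one that we know, divides the moduli at a large power of $K$. Below that point it bounds the most popular residue class, using the Erd\H{o}s--Tur\'an discrepancy inequality and a mean square estimate for exponential sums. Above that point it uses a separate estimate, with an unspecified constant factor, for the measure of the set of $y$ satisfying \eqref{eq-collision}. Each range needs its own Borel--Cantelli argument and its own passage from a geometric sequence to all $K$.

We replace all of these steps by two observations. First, the bases in $[1,B)$ that satisfy \eqref{eq-collision} have measure $(B-1)/d$ up to an error of at most $1/(\ell-k-1)$, whatever the size of $d$. Second, for every $y$ the number of pairs satisfying \eqref{eq-collision} is at least $K^2/d$. Thus the mean of this number is close to a lower bound that holds everywhere. A first moment estimate therefore determines its size for almost every $y$, with no loss in the constant.

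Several ingredients come from earlier work. Lemma~\ref{lem-criterion} is Romanoff's argument, with odd differences discarded as in \cite[Lemma~3.1]{Ding}. The removal of large primes from the sieve weight is standard, and appears for instance in Radomskii \cite[Lemmas~3.1--3.3]{Radomskii}. Exploiting the oscillation of a high power of $y$ on intervals where a lower power hardly moves is a familiar idea in the metric theory that began with Koksma \cite{Koksma}. See Aistleitner and Baker \cite{AistleitnerBaker}. In particular, Ding \cite[Lemma~5.2]{Ding} integrates the same periodic function by parts as we do, for widely separated exponents and moduli of restricted size, when studying the complement of $\mathcal{S}_y$. Summing along the squares to get convergence almost everywhere goes back to Weyl \cite{Weyl}. Our contribution is the uniform estimate in Lemma~\ref{lem-measure} and its combination with positivity.

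Section~\ref{sec-prelim} states the three classical facts about primes that we quote, all of which are also used in \cite{Ding}. Section~\ref{sec-proof} contains the whole proof.

\section{Preliminaries}\label{sec-prelim}

The letter $p$ always stands for a prime, $\pi(x)$ counts the primes up to $x$, and $\operatorname{meas}$ is Lebesgue measure. Subscripts on $O$ and $\ll$ show the parameters on which the constants may depend. For an integer $h\ne0$, let
$$
\pi_2(x;h)=\#\{p\le x\mid p+h\in\mathcal{P}\},
\qquad
W(h)=\prod_{p\mid h}\left(1+\frac1p\right).
$$

We need the prime number theorem $\pi(x)\sim x/\log x$ and the bound
\begin{equation}\label{eq-mertens}
\prod_{p\le K}\left(1+\frac1p\right)\ll\log K\qquad(K\ge2),
\end{equation}
which is due to Mertens \cite{Mertens}. The third fact is the usual sieve bound for prime pairs, proved for example in Nathanson \cite[Theorem~7.3]{Nathanson}.

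\begin{lemma}\label{lem-sieve}
If $x\ge2$ and $h$ is a positive even integer, then $\pi_2(x;h)\ll W(h)x/(\log x)^2$, with an absolute implied constant.
\end{lemma}

When $h$ is odd, one of the two primes must be $2$, so $\pi_2(x;h)\le1$. Also $\pi_2(x;-h)\le\pi_2(x;h)$ for $h>0$. Hence Lemma~\ref{lem-sieve} shows that
\begin{equation}\label{eq-C0}
C_0=\limsup_{x\to\infty}\ \sup_{h\ne0}\frac{\pi_2(x;h)(\log x)^2}{W(h)\,x}
\end{equation}
is finite. This is exactly the constant of \cite{Ding}.

\section{The density bound for almost every base}\label{sec-proof}

For $y\ge1$ and integers $K\ge2$ and $d\ge1$, let
$$
V_{K,d}(y)=\#\bigl\{(k,\ell)\mid 1\le k,\ell\le K,\ \lfloor y^k\rfloor\equiv\lfloor y^\ell\rfloor\pmod d\bigr\}-\frac{K^2}{d}.
$$
If $N_j$ is the number of $k\le K$ with $\lfloor y^k\rfloor\equiv j\pmod d$, then $N_1+\cdots+N_d=K$, and so
\begin{equation}\label{eq-positive}
V_{K,d}(y)=\sum_{j=1}^dN_j^2-\frac{K^2}d=\sum_{j=1}^{d}\left(N_j-\frac Kd\right)^2\ge0.
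\end{equation}
Let $\mathcal{D}_K$ be the set of positive even divisors of $\prod_{p\le K}p$, and put
$$
R_K(y)=\sum_{d\in\mathcal{D}_K}\frac{V_{K,d}(y)}{d}.
$$

\subsection{The second moment}

We begin with a sufficient condition for an individual base.

\begin{lemma}\label{lem-criterion}
Let $y>1$. If $R_K(y)=o(K^2)$ as $K\to\infty$ through the perfect squares, then \eqref{eq-main} holds.
\end{lemma}

\begin{proof}
Keep $y$ fixed, write $L=\log y$, and let $x\to\infty$. Let $K$ be the largest square with $y^K\le x/\log x$. The ratio of consecutive squares tends to $1$, so $K\sim(\log x)/L$. Put
$$
\mathcal{A}=\{\lfloor y^k\rfloor\mid 1\le k\le K\},
\qquad
r(n)=\#\{a\in\mathcal{A}\mid n-a\in\mathcal{P}\}.
$$
We have $|\mathcal{A}|=K+O_y(1)$, because $y^{k+1}-y^k\to\infty$. No element of $\mathcal{A}$ exceeds $x/\log x$, so the prime number theorem yields
\begin{equation}\label{eq-first}
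\sum_{n\le x}r(n)=\sum_{a\in\mathcal{A}}\pi(x-a)\sim\frac{Kx}{\log x}\sim\frac xL.
\end{equation}

An integer $h$ with $0<|h|\le y^K$ has at most $KL/\log K$ prime factors greater than $K$. Together they contribute to $W(h)$ a factor of at most
$$
\left(1+\frac1K\right)^{KL/\log K}\le e^{L/\log K}=1+o(1).
$$
If $h$ is even, its other prime factors contribute
$$
\frac32\prod_{\substack{2<p\le K\\ p\mid h}}\left(1+\frac1p\right)
=3\sum_{\substack{d\in\mathcal{D}_K\\ d\mid h}}\frac1d.
$$
Using \eqref{eq-C0} for even $h$ and $\pi_2(x;h)\le1$ for odd $h$, we obtain
\begin{equation}\label{eq-pairs}
\pi_2(x;h)\le1+(3C_0+o(1))\frac{x}{(\log x)^2}\sum_{\substack{d\in\mathcal{D}_K\\ d\mid h}}\frac1d,
\end{equation}
uniformly for $0<|h|\le y^K$.

For distinct $a,b\in\mathcal{A}$, at most $\pi_2(x;a-b)$ integers $n\le x$ make both $n-a$ and $n-b$ prime. A given $d$ divides $a-b$ for at most $K^2/d+V_{K,d}(y)$ ordered pairs $(a,b)$. Summing \eqref{eq-pairs} with $h=a-b$ therefore gives
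$$
\sum_{n\le x}r(n)(r(n)-1)
\le K^2+(3C_0+o(1))\frac{x}{(\log x)^2}
\left(K^2\sum_{d\in\mathcal{D}_K}\frac1{d^2}+R_K(y)\right).
$$
Here $R_K(y)=o(K^2)$ by hypothesis, and
$$
\sum_{d\in\mathcal{D}_K}\frac1{d^2}
\le\frac14\prod_{p>2}\left(1+\frac1{p^2}\right)
=\frac{\zeta(2)}{5\zeta(4)}=\frac3{\pi^2}.
$$
Adding \eqref{eq-first}, we find that
$$
\sum_{n\le x}r(n)^2\le\left(\frac1L+\frac{9C_0}{\pi^2L^2}+o(1)\right)x.
$$
Every $n$ with $r(n)>0$ lies in $\mathcal{S}_y$. By \eqref{eq-first} and the Cauchy--Schwarz inequality,
\[
|\mathcal{S}_y\cap[1,x]|
\ge\frac{\bigl(\sum_{n\le x}r(n)\bigr)^2}{\sum_{n\le x}r(n)^2}
\ge\frac{(1+o(1))\,x}{L+9C_0/\pi^2}.\qedhere
\]
\end{proof}

\subsection{One metric estimate for all moduli}

The error term in the next lemma does not involve $d$.

\begin{lemma}\label{lem-measure}
For all integers $B\ge2$, $d\ge1$, $k\ge1$ and $\ell\ge k+2$,
$$
\left|\operatorname{meas}\bigl\{y\in[1,B)\mid\lfloor y^k\rfloor\equiv\lfloor y^\ell\rfloor\pmod d\bigr\}-\frac{B-1}{d}\right|
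\le\frac1{\ell-k-1}.
$$
\end{lemma}

\begin{proof}
Split $[1,B)$ according to the value $n=\lfloor y^k\rfloor$. The difference to be estimated is then $\sum_{1\le n<B^k}I_n$, where
$$
I_n=\int_{n^{1/k}}^{(n+1)^{1/k}}f_n(y^\ell)\,\mathrm{d}y,
\qquad
f_n(t)=\mathbf1_{\{\lfloor t\rfloor\equiv n\ (\mathrm{mod}\ d)\}}-\frac1d.
$$
The integral of $f_n$ over an interval of length $d$ vanishes. Over a shorter interval it is the difference of two numbers in $[0,1]$. Hence its integral over any bounded interval has absolute value at most $1$.

Put $\alpha=n^{\ell/k}$, $\beta=(n+1)^{\ell/k}$ and $F(t)=\int_\alpha^tf_n(u)\,\mathrm{d}u$, so that $F(\alpha)=0$ and $|F|\le1$. The substitution $t=y^\ell$ gives $\mathrm{d}y=g(t)\,\mathrm{d}t$, where $g(t)=t^{1/\ell-1}/\ell$ is positive and decreasing. Integrating by parts, we get
$$
|I_n|
=\left|F(\beta)g(\beta)-\int_\alpha^\beta F(t)g'(t)\,\mathrm{d}t\right|
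\le g(\beta)+\bigl(g(\alpha)-g(\beta)\bigr)
=\frac{n^{-s}}{\ell},
$$
where $s=(\ell-1)/k>1$. It follows that
\[
\sum_{1\le n<B^k}|I_n|
\le\frac1\ell\left(1+\frac1{s-1}\right)
=\frac{\ell-1}{\ell(\ell-k-1)}
<\frac1{\ell-k-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

\begin{proof}
Fix an integer $B\ge2$. We integrate $V_{K,d}$ one pair $(k,\ell)$ at a time, subtracting $1/d$ for each pair. There are at most $3K$ pairs with $|k-\ell|\le1$, and each contributes at most $B$. For $j\ge1$ there are at most $2K$ pairs with $|k-\ell|=j+1$, and by Lemma~\ref{lem-measure} each contributes at most $1/j$. Thus, uniformly in $d$,
$$
\int_1^BV_{K,d}(y)\,\mathrm{d}y\le3BK+2K\sum_{j\le K}\frac1j\ll_BK\log K.
$$
By \eqref{eq-mertens} we have $\sum_{d\in\mathcal{D}_K}1/d\ll\log K$, and so
$$
\int_1^BR_K(y)\,\mathrm{d}y\ll_BK(\log K)^2.
$$
Each $R_K$ is nonnegative by \eqref{eq-positive}. Monotone convergence therefore gives
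$$
\int_1^B\sum_{m\ge2}\frac{R_{m^2}(y)}{m^4}\,\mathrm{d}y
\ll_B\sum_{m\ge2}\frac{(\log m)^2}{m^2}<\infty.
$$
Hence, for almost every $y\in(1,B)$, the series under the integral converges and its terms tend to zero. This is the hypothesis of Lemma~\ref{lem-criterion}, so \eqref{eq-main} holds for almost every $y\in(1,B)$. Taking $B=2,3,\ldots$ finishes the proof.
\end{proof}

\end{document}
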